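\documentclass[12pt]{amsart}

\title{A short proof of the characterization of momentum polytopes of projective spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,breaklinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\A}{\mathbf A}
\newcommand{\lb}{\mathcal L}
\newcommand{\V}{\mathcal V}
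\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\tG}{\widetilde G}
\newcommand{\tB}{\widetilde B}
\newcommand{\tX}{\widetilde X}
\newcommand{\tXi}{\widetilde\Xi}
\newcommand{\divB}{\operatorname{div}^B}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\begin{abstract}
Cupit-Foutou, Pezzini and Van Steirteghem determined which triples, consisting of a lattice, a polytope and a set of spherical roots, come from polarized spherical varieties. We give a short proof of their theorem, integrality conditions included, directly from the classification of spherical homogeneous spaces. It uses neither colored fans nor the classification of affine spherical varieties. Their convex hull characterization, their classification of polarized spherical varieties and their K\"ahlerizability criterion for multiplicity free manifolds follow from the same construction.
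\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group and $(X,\lb)$ a \emph{polarized spherical $G$-variety}: $X$ is normal and projective, a Borel subgroup has an open orbit on it, and $\lb$ is an ample $G$-linearized line bundle. In \cite{brion:image}, M.~Brion introduced the \emph{momentum polytope} $Q(X,\lb)$, the convex hull of the points $\lambda/n$ where $n\ge1$ and $\lambda$ is a highest weight of $H^0(X,\lb^n)$. For smooth $X$ it is the Kirwan polytope of a multiplicity free Hamiltonian manifold. T.~Delzant showed in \cite{delzant} that all compact multiplicity free manifolds of a torus are K\"ahler, and C.~Woodward showed in \cite{woodward:not} that this fails for nonabelian groups.

In \cite{CPV}, S.~Cupit-Foutou, G.~Pezzini and B.~Van Steirteghem characterized the triples formed by the weight lattice, the momentum polytope and the spherical roots of a polarized spherical variety. This is Theorem~4.25 of their paper, and it leads to a classification of these varieties. They also decided which multiplicity free manifolds are K\"ahler.

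Their proof translates each condition on the polytope into a condition on a monoid, and back. It then applies the classification of affine spherical varieties with given weight monoid \cite{ACF,BVS,PVS}, which in turn rests on the classification of spherical homogeneous spaces and on the Luna--Vust theory of colored fans. For the K\"ahler problem they give a second construction, in which a colored fan is built from the polytope and an ampleness criterion is checked. These are the two earlier proofs known to us.

We give a direct proof, based on two observations. The first is that the conditions of \cite{CPV}, apart from integrality, say exactly that the polytope is cut out by the colors of a homogeneous spherical datum and by invariant valuations, provided that both are regarded as \emph{affine} functions. The homogeneous coordinate ring of the variety can then be written down, see \eqref{eq:ring}. The second is a criterion for a $G$-stable linear system to be base point free, which takes a few lines to prove with valuations. It gives both the necessity and the sufficiency of the integrality conditions, and also the convex hull characterization, which has a separate proof in \cite{CPV}. The one deep input is the classification of spherical homogeneous spaces. Both earlier proofs use it too, and Remark~\ref{rem:unavoidable} explains why it cannot be bypassed.

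Section~\ref{sec:basics} states the facts on spherical varieties that we use. The first observation is Proposition~\ref{prop:colors} in Section~\ref{sec:triples}. Section~\ref{sec:main} contains the second one (Lemma~\ref{lem:base}) and the proof of the main theorem (Theorem~\ref{thm:main}), followed by the classification and the convex hull characterization. In Section~\ref{sec:kaehler} we deduce the K\"ahlerizability criterion (Theorem~\ref{thm:kaehler}) by writing a real polytope as a positive combination of rational ones.

No result of \cite{CPV} is used, but several ideas are borrowed. Working with the affine cone is the method of \cite{AB,CPV}, and a homogeneous spherical datum is read off from a monoid in \cite{ACF,BVS,PVS}. The two convexity arguments in the first half of the proof of Proposition~\ref{prop:colors} are condensed from \cite[Lemmas~4.20 and~4.28]{CPV}, and the second half goes back to \cite[Theorem~2.5]{woodward}. For a polarized variety, identity \eqref{eq:affine} is due to A.~Foschi \cite{foschi}. Defining a ring by colors and invariant valuations is the basic device of \cite{LV,knop:LV}. Lemma~\ref{lem:base} is close to \cite[Proposition~4.2]{brion:image} and to Brion's description of the closed orbits.

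\subsection*{Notation}
The ground field is $\CC$. We fix a Borel subgroup $B$ of $G$ and write $\Lambda$ for its character group, $S$ for the set of simple roots and $\alpha^\vee$ for the coroot of $\alpha$. For $\Omega\subseteq\Lambda_\RR$, the set of $\alpha\in S$ such that $\alpha^\vee$ vanishes on $\Omega$ is denoted by $S^\perp(\Omega)$. Polytopes are real, convex and nonempty; a polytope is rational if its vertices are. We put $\tG=G\times\Gm$ and $\tB=B\times\Gm$, and identify $\Lambda$ with the degree zero part of the character group $\Lambda\times\ZZ$ of $\tB$. References to \cite{CPV} follow the numbering of the arXiv version.

\section{Basic material on spherical varieties}\label{sec:basics}

\subsection{Valuations, colors and spherical roots}
General references are \cite{knop:LV,timashev}. Let $X$ be a spherical $G$-variety. Its \textbf{weight lattice} $\Xi(X)$ consists of the weights $\lambda$ of the $B$-eigenvectors $f_\lambda\in\CC(X)$, and $f_\lambda$ is unique up to a scalar. A $\QQ$-valued valuation $\nu$ of $\CC(X)$ gives the linear form $\lambda\mapsto\nu(f_\lambda)$. This identifies the set of $G$-invariant valuations with a cone
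\[
\V(X)=\{\eta\in\Hom(\Xi(X),\QQ):\pair{\eta}{\sigma}\le0\text{ for all }\sigma\in\Sigma(X)\},
\]
where the set $\Sigma(X)$ of \textbf{spherical roots} is linearly independent and consists of primitive elements of $\Xi(X)$. Each element $D$ of the finite set $\divB(X)$ of $B$-stable prime divisors gives a form $\rho(D)\in\Hom(\Xi(X),\ZZ)$. If $D$ is $G$-stable then $\rho(D)\in\V(X)$; otherwise $D$ is a \textbf{color}. A simple root \textbf{moves} $D$ if the corresponding minimal parabolic subgroup does not stabilize $D$.

The spherical roots of all spherical $G$-varieties form a finite set $\Sigma(G)$ of nonzero nonnegative combinations of simple roots. Each $\sigma\in\Sigma(G)$ comes with a subset $S^{pp}(\sigma)$ of its support; both are listed in \cite[Table~1]{avdeev}. A subset $S'\subseteq S$ is \textbf{compatible} with $\sigma$ if
\[
S^{pp}(\sigma)\subseteq S'\subseteq S^\perp(\sigma).
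\]
This is the combinatorial form of Luna's axiom (S) for the pair $(S',\sigma)$, see \cite[\S1.1.6]{BL}.

\subsection{Spherical homogeneous spaces}
Given $\Sigma\subseteq\Sigma(G)$, we call two orthogonal simple roots $\alpha,\beta$ \textbf{linked} if $\alpha+\beta\in\Sigma\cup2\Sigma$. For $\alpha\in S$ we put $\varepsilon_\alpha=\frac12$ if $2\alpha\in\Sigma$, and $\varepsilon_\alpha=1$ otherwise.

\begin{definition}[{\cite[\S2]{luna}}]
A \textbf{homogeneous spherical datum} $(\Xi,S^p,\Sigma,\A)$ consists of a lattice $\Xi\subseteq\Lambda$, a subset $S^p\subseteq S$, a set $\Sigma\subseteq\Sigma(G)$ of primitive elements of $\Xi$, and a finite set $\A$ with a map $\rho\colon\A\to\Hom(\Xi,\ZZ)$, subject to the following axioms.
\begin{itemize}
\item[(A1)] $\pair{\rho(D)}{\sigma}\le1$ for $D\in\A$ and $\sigma\in\Sigma$, with equality only if $\sigma\in S$.
\item[(A2)] For $\alpha\in\Sigma\cap S$, the set $\A(\alpha)=\{D\in\A:\pair{\rho(D)}{\alpha}=1\}$ has two elements, whose images under $\rho$ add up to $\alpha^\vee|_\Xi$. These sets cover $\A$.
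\item[($\Sigma$1)] If $\alpha\in S$ and $2\alpha\in\Sigma$, then $\alpha^\vee$ is even on $\Xi$ and nonpositive on $\Sigma\setminus\{2\alpha\}$.
\item[($\Sigma$2)] If $\alpha$ and $\beta$ are linked, then $\alpha^\vee=\beta^\vee$ on $\Xi$.
\item[(S)] $S^p$ is contained in $S^\perp(\Xi)$ and is compatible with every $\sigma\in\Sigma$.
\end{itemize}
\end{definition}

The set of \textbf{colors} of the datum is $\Delta=\bigcup_{\alpha\in S}\Delta(\alpha)$. Here $\Delta(\alpha)=\emptyset$ if $\alpha\in S^p$, and $\Delta(\alpha)=\A(\alpha)$ if $\alpha\in\Sigma$. For any other $\alpha$, the set $\Delta(\alpha)$ has a single element, which is not in $\A$, and two such roots share this element exactly when they are linked. The map $\rho$ is extended to $\Delta$ by the rule
\begin{equation}\label{eq:luna}
\sum_{D\in\Delta(\alpha)}\rho(D)=\varepsilon_\alpha\,\alpha^\vee|_\Xi\qquad(\alpha\in S).
\end{equation}

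The datum of a spherical variety $X$ consists of $\Xi(X)$, the simple roots which move no color, $\Sigma(X)$, and the colors moved by a root in $\Sigma(X)\cap S$. It satisfies the axioms, and $\Delta(\alpha)$ is the set of colors of $X$ moved by $\alpha$, with the same map $\rho$ \cite{luna}.

\begin{theorem}[\cite{luna,losev:unique,BP,cupit}]\label{thm:luna}
Every homogeneous spherical datum is the datum of a spherical homogeneous $G$-space, which is unique up to equivariant isomorphism.
\end{theorem}

\begin{remark}\label{rem:sigma1}
The inequality in ($\Sigma$1) follows from the rest of the definition. Indeed, if it fails for $\sigma$, then $\pair{\alpha^\vee}{\sigma}\ge2$. We cannot have $\sigma=\alpha$, because $2\alpha$ is primitive. We cannot have $\sigma=\alpha+\beta$ with $\beta\in S$ orthogonal to $\alpha$, by ($\Sigma$2) evaluated at $2\alpha$. The list of spherical roots leaves five cases:
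\begin{gather*}
\alpha_1+2\alpha_2+\alpha_3\ (\mathsf A_3),\qquad 2(\alpha_1+\dots+\alpha_n)\ (\mathsf B_n),\qquad \alpha_1+2\alpha_2+3\alpha_3\ (\mathsf B_3),\\
2(\alpha_1+\dots+\alpha_{n-2})+\alpha_{n-1}+\alpha_n\ (\mathsf D_n),\qquad 4\alpha_1+2\alpha_2\ (\mathsf G_2).
\end{gather*}
In each, $S^{pp}(\sigma)$ is the support of $\sigma$ with $\alpha$ removed. So $S^p$ contains a neighbor of $\alpha$, whose coroot does not vanish on $2\alpha\in\Xi$. This contradicts (S).
\end{remark}

\section{Momentum triples and their colors}\label{sec:triples}

\subsection{Momentum triples}
Let $\Xi\subseteq\Lambda$ be a lattice and $N=\Hom(\Xi,\QQ)$. A \textbf{$\Xi$-polytope} is a polytope $Q$ in the dominant chamber whose affine span $E$ is a translate of $\Xi_\RR$ and whose facets have normals in $N$. For a facet $F$, let $\rho_F\in\Hom(\Xi,\ZZ)$ be the primitive inward normal, and let $\ell_F$ be the affine function on $E$ which has linear part $\rho_F$ and vanishes on $F$. We also regard coroots as affine functions on $E$. If $\ell$ is an affine function and $\xi\in\Xi$, then $\pair{\ell}{\xi}$ denotes the value on $\xi$ of its linear part. Since $Q$ is bounded, for each nonzero $\xi\in\Xi$ there is a facet $F$ with $\pair{\rho_F}{\xi}>0$.

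Let $\Sigma\subseteq\Sigma(G)\cap\Xi$ and $\V=\{\eta\in N:\pair{\eta}{\sigma}\le0\text{ for all }\sigma\in\Sigma\}$. A vertex $v$ of $Q$ is an \textbf{orbit vertex} if some $\eta\in\V$ attains its minimum on $Q$ only at $v$. Equivalently, $\V$ meets the interior of the normal cone $\C(v)=\{\eta\in N:\pair{\eta}{Q-v}\ge0\}$.

\begin{lemma}\label{lem:min}
Every $\eta\in\V$ attains its minimum on $Q$ at an orbit vertex.
\end{lemma}
\begin{proof}
The cone $\V$ has nonempty interior, because $\Sigma$ lies in an open half-space. So $\eta$ is the limit of a sequence in $\V$ whose terms each attain their minimum at a single vertex. Take a vertex which occurs infinitely often.
\end{proof}

\begin{definition}[\cite{CPV}]\label{def:triple}
Let $Q$ be a $\Xi$-polytope and $\Sigma\subseteq\Sigma(G)$. Then $(\Xi,Q,\Sigma)$ is an \textbf{$\RR$-momentum triple} if the following conditions hold.
\begin{itemize}
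\item[(M1)] Each $\sigma\in\Sigma$ is a primitive element of $\Xi$, and $S^\perp(Q)$ is compatible with it. If $\alpha\in S$ and $2\alpha\in\Sigma$, then $\alpha^\vee$ is even on $\Xi$. If $\alpha,\beta$ are linked, then $\alpha^\vee=\beta^\vee$ on $Q$.
\item[(M2)] If $\sigma\in\Sigma\setminus S$ and $\pair{\rho_F}{\sigma}>0$, then $\alpha^\vee$ vanishes on $F$ for some $\alpha\in S\setminus S^\perp(Q)$.
\item[(M3)] For each $\alpha\in\Sigma\cap S$ there is a facet $F$ with $\pair{\rho_F}{\alpha}=1$ such that, putting
\[
\ell_\alpha^+=\ell_F,\qquad \ell_\alpha^-=\alpha^\vee-\ell_F,
\]
we have $\ell_{F'}\in\{\ell_\alpha^+,\ell_\alpha^-\}$ for every facet $F'$ with $\pair{\rho_{F'}}{\alpha}>0$.
\item[(M4)] If $\alpha\in\Sigma\cap S$, $\ell\in\{\ell_\alpha^+,\ell_\alpha^-\}$ and $\sigma\in\Sigma\setminus\{\alpha\}$, then $\pair{\ell}{\sigma}\le1$. Equality holds if and only if $\sigma\in S$ and $\ell$ has the same linear part as $\ell_\sigma^+$ or $\ell_\sigma^-$.
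\end{itemize}
It is a \textbf{momentum triple} if, in addition, $Q$ is rational and the following holds.
\begin{itemize}
\item[(M5)] There is an orbit vertex $v\in\Lambda$ such that all orbit vertices lie in $v+\Xi$, and such that for $\alpha\in S$ we have $\ell_\alpha^+(v)\in\ZZ$ if $\alpha\in\Sigma$, and $\frac12\alpha^\vee(v)\in\ZZ$ if $2\alpha\in\Sigma$.
\end{itemize}
\end{definition}

Another choice of $F$ in (M3) can only exchange $\ell_\alpha^+$ and $\ell_\alpha^-$.

\begin{remark}
In the language of \cite[Definitions~4.18, 4.21, 4.23 and~7.14]{CPV}, conditions (M1)--(M4) say that $\Sigma$ is \emph{$\RR$-admissible}, or \emph{$\QQ$-admissible} if $Q$ is rational, and (M1)--(M5) say that it is \emph{admissible}. The wording there differs in three places.
\begin{enumerate}[(a)]
\item It is also required there that $S^\perp(\Xi)$ be compatible with $\sigma$ and that linked coroots agree on $\Xi$. Both follow from (M1), since $S^\perp(Q)\subseteq S^\perp(\Xi)\subseteq S^\perp(\sigma)$.
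\item Instead of $\ell_{F'}=\ell_\alpha^-$, it is required that the reflection $s_\alpha$ map the affine span of $F$ to that of $F'$. This is equivalent, because $\ell_\alpha^-=-\ell_\alpha^+\circ s_\alpha$ and $\pair{\ell_\alpha^-}{\alpha}=1$.
\item Integrality is imposed on numbers $m^\Sigma_{F,v}$ attached to the facets with $\pair{\rho_F}{\alpha}>0$. For $\alpha\in\Sigma$ these are $\ell_\alpha^+(v)$ and possibly $\alpha^\vee(v)-\ell_\alpha^+(v)$. For $2\alpha\in\Sigma$, the coroot given by (M2) is positive on $\alpha$, so it is $\alpha^\vee$, and the number is $\frac12\alpha^\vee(v)$. By (M4), no facet is of both kinds.
\end{enumerate}
\end{remark}

\subsection{Colors as affine functions}
The next proposition contains all the combinatorics of the proof.

\begin{proposition}\label{prop:colors}
Let $Q$ be a $\Xi$-polytope and $\Sigma\subseteq\Sigma(G)$. The following are equivalent.
\begin{enumerate}
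\item $(\Xi,Q,\Sigma)$ is an $\RR$-momentum triple.
\item There are a homogeneous spherical datum $(\Xi,S^p,\Sigma,\A)$ and, for each of its colors $D$, a nonzero affine function $\ell_D$ on $E$ with linear part $\rho(D)$, such that
\begin{equation}\label{eq:affine}
\sum_{D\in\Delta(\alpha)}\ell_D=\varepsilon_\alpha\,\alpha^\vee\quad\text{on }E\qquad(\alpha\in S)
\end{equation}
and, for some finite set $\mathcal N$ of affine functions with linear parts in $\V$,
\begin{equation}\label{eq:cut}
Q=\{p\in E:\ \ell_D(p)\ge0\text{ for }D\in\Delta,\ \ \nu(p)\ge0\text{ for }\nu\in\mathcal N\}.
\end{equation}
\end{enumerate}
In this case the triple determines the datum and the functions $\ell_D$. Namely, $S^p=S^\perp(Q)$, and the functions of the two colors in $\A(\alpha)$ are $\ell_\alpha^+$ and $\ell_\alpha^-$. One can take $\mathcal N=\{\ell_F:\rho_F\in\V\}$.
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$. Put $S^p=S^\perp(Q)$. Let $\A$ be the set of the functions $\ell_\alpha^\pm$, where a function is counted twice if $\ell_\alpha^+=\ell_\alpha^-$, and let $\rho$ take linear parts.

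To check (A2), let $\ell\in\{\ell_\alpha^+,\ell_\alpha^-\}$ satisfy $\pair{\ell}{\beta}=1$ for another root $\beta\in\Sigma\cap S$. Then $\ell$ is not half a simple coroot, so it is counted once. We must show that it is one of $\ell_\beta^\pm$. By (M4), some $\ell'\in\{\ell_\beta^+,\ell_\beta^-\}$ has the same linear part as $\ell$. The two remaining functions satisfy
\[
\pair{\alpha^\vee-\ell}{\alpha+\beta}=\pair{\alpha^\vee}{\beta}\le0,\qquad \pair{\beta^\vee-\ell'}{\alpha+\beta}=\pair{\beta^\vee}{\alpha}\le0.
\]
Take a facet $F$ with $\pair{\rho_F}{\alpha+\beta}>0$. By symmetry we may assume $\pair{\rho_F}{\alpha}>0$. Then (M3) forces $\ell_F=\ell$. Hence $\pair{\rho_F}{\beta}=1$, and (M3) forces $\ell_F=\ell'$. This proves (A2). The other axioms hold by (M1), (M4) and Remark~\ref{rem:sigma1}.

A color $D\in\A$ is itself a function, which we take as $\ell_D$. For a color $D\in\Delta(\alpha)$ outside $\A$ we put $\ell_D=\varepsilon_\alpha\alpha^\vee$; this is well defined by (M1). These functions are nonzero and satisfy \eqref{eq:affine}. They are nonnegative on $Q$, which needs proof only for $\ell_\alpha^-$. Let $\ell_\alpha^-$ attain its minimum on $Q$ at $q$. Then $q-t\alpha\notin Q$ for $t>0$, so $q$ lies on a facet $F$ with $\pair{\rho_F}{\alpha}>0$. By (M3), either $\ell_\alpha^-(q)=0$, or $\ell_\alpha^+(q)=0$ and $\ell_\alpha^-(q)=\alpha^\vee(q)\ge0$.

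For \eqref{eq:cut} it remains to see that, on each facet $F$ with $\rho_F\notin\V$, some $\ell_D$ vanishes. Choose $\sigma\in\Sigma$ with $\pair{\rho_F}{\sigma}>0$. If $\sigma\in S$, apply (M3). Otherwise take $\alpha$ as in (M2). Then $\Delta(\alpha)\ne\emptyset$, and all the nonnegative summands in \eqref{eq:affine} vanish on $F$.

$(2)\Rightarrow(1)$. The $\ell_D$ are nonzero and nonnegative on $Q$, so \eqref{eq:affine} gives $S^p=S^\perp(Q)$. It also shows that linked coroots agree on $Q$. Thus (M1) holds.

Let $\sigma\in\Sigma$ and $\pair{\rho_F}{\sigma}>0$. By \eqref{eq:cut}, $\ell_F$ is a positive multiple of $\ell_D$ for some color $D$. If $\sigma\notin S$, then $D\notin\A$ by (A1). So $\ell_D=\varepsilon_\alpha\alpha^\vee$ for some $\alpha\notin S^p$, which is (M2). Suppose $\sigma=\alpha\in S$. Then $D\in\A$, because the other colors are positive multiples of coroots $\beta^\vee$ with $\beta\neq\alpha$. By (A1) we get $D\in\A(\alpha)$. In particular $\rho(D)$ is primitive, so $\ell_F=\ell_D$. At least one such facet exists, so \eqref{eq:affine} yields (M3), with $\ell_\alpha^\pm$ the functions of the two colors in $\A(\alpha)$. Finally, (M4) follows from (A1) and (A2).

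The datum is determined by these functions, since two elements of $\A$ with the same function lie in the same sets $\A(\alpha)$.
\end{proof}

We may therefore speak of \textbf{the datum and the colors of an $\RR$-momentum triple}. For $v\in\Lambda$, the last condition in (M5) says that $\ell_D(v)\in\ZZ$ for every color $D$.

\section{The characterizations of the momentum polytope}\label{sec:main}

\subsection{Affine cones and base points}\label{subsec:cones}
By a \textbf{spherical cone} we mean an affine spherical $\tG$-variety $\Spec R$ such that the highest weights of $R$ generate the convex cone over $Q\times\{1\}$ for some rational polytope $Q$. The factor $\Gm$ grades $R=\bigoplus_{n\ge0}R_n$, with $R_0=\CC$; we write $0$ for the point defined by $\bigoplus_{n>0}R_n$. Let $\tXi$ be the weight lattice and $\Sigma$ the set of spherical roots, and put $\Xi=\tXi\cap\Lambda$. As $\Spec R$ is affine and normal, the highest weights of $R$ generate $\tXi$, and they are all the points of $\tXi$ in the cone over $Q\times\{1\}$. In particular $Q$ is a $\Xi$-polytope.

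By restriction to $E\times\{1\}$, we identify linear forms on $\tXi_\RR$ with affine functions on $E$. Spherical roots are combinations of roots, so $\Sigma\subseteq\Xi$. Therefore \emph{the invariant valuations are the rational affine functions on $E$ whose linear part lies in $\V$.}

A \textbf{base point} of a subspace of $R_n$, with $n\ge1$, is a common zero of its elements other than~$0$.

\begin{lemma}\label{lem:base}
Let $\Spec R$ be a spherical cone and $n\ge1$. A $G$-submodule $W\subseteq R_n$ has no base point if and only if $nv$ is a highest weight of $W$ for every orbit vertex $v$ of $Q$.
\end{lemma}

\begin{proof}
An invariant valuation $\nu$ is constant on the nonzero elements of a simple submodule of $R_m$, with value $m\,\nu(\lambda/m)$ if $m\geq1$ and $\lambda$ is the highest weight. So $\nu$ is nonnegative on $R$ if and only if it is nonnegative on $Q$. Its center is then the stable subvariety with ideal $\{f\in R:\nu(f)>0\}$, and this differs from $\{0\}$ if and only if $\min_Q\nu=0$. Every irreducible closed $\tG$-stable subset is such a center: take an exceptional divisor which dominates it in the normalized blow-up, or $\nu=0$ for $\Spec R$ itself.

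The components of the zero set of $W$ are $\tG$-stable. Hence $W$ has a base point if and only if some $\nu$ with $\min_Q\nu=0$ is positive at $\lambda/n$ for all highest weights $\lambda$ of $W$. In other words, $W$ has no base point if and only if every $\eta\in\V$ attains its minimum on $Q$ at one of these points $\lambda/n$. By Lemma~\ref{lem:min} and the definition of orbit vertices, this means that these points include all orbit vertices.
\end{proof}

We recall the standard passage between cones and polarized varieties. If $(X,\lb)$ is a polarized spherical variety and $R=\bigoplus_{n\ge0}H^0(X,\lb^n)$, then $\tX=\Spec R$ is normal and $\tX\setminus\{0\}\to X$ is a principal $\Gm$-bundle. So this \textbf{affine cone} $\tX$ is a spherical cone, with $Q=Q(X,\lb)$ and $\Xi=\Xi(X)$. Every invariant valuation of $\CC(X)$ extends to one of $\CC(\tX)$ \cite[Corollary~1.5]{knop:LV}. Hence $\V(X)=\V$, that is, $\Sigma(X)=\Sigma$.

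Conversely, \emph{a spherical cone for which $R_1$ has no base point is the affine cone of a polarized spherical variety.} Indeed, $R$ is then finite over the subalgebra generated by $R_1$. So $\lb=\mathcal O(1)$ is an ample $G$-linearized line bundle on the spherical variety $X=\Proj R$, and $H^0(X,\lb^n)=R_n$ for large $n$. The section ring is thus integral over $R$ with the same field of fractions, and it equals $R$ by normality.

\subsection{The characterization by half-spaces}
We now prove the main theorem.

\begin{theorem}[{\cite[Theorem~4.25]{CPV}}]\label{thm:main}
Let $\Xi\subseteq\Lambda$ be a lattice, $Q$ a rational $\Xi$-polytope and $\Sigma\subseteq\Sigma(G)$. The following are equivalent.
\begin{enumerate}
\item $(\Xi,Q,\Sigma)$ is a momentum triple (resp.\ an $\RR$-momentum triple).
\item Some polarized spherical $G$-variety $(X,\lb)$ has $\Xi(X)=\Xi$, $\Sigma(X)=\Sigma$ and $Q(X,\lb)=Q$ (resp.\ $Q(X,\lb)=nQ$ for some integer $n\ge1$).
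\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (M1)--(M4) are unchanged by dilating $Q$, and when they hold, (M5) holds for $nQ$ if $n$ is sufficiently divisible. So it is enough to treat momentum triples.

$(2)\Rightarrow(1)$. The $\tB$-stable prime divisors of $\tX\setminus\{0\}$ are the preimages of the $D\in\divB(X)$, and they are moved by the same simple roots. The preimage of $D$ gives an integral linear form on $\tXi$, that is, an affine function $\ell_D$ on $E$ with linear part $\rho(D)$. It is nonzero, because the ideal of $D$ in $R$ contains a $\tB$-eigenvector. A rational section of $\lb^n$ is regular when it has no poles, so
\begin{equation}\label{eq:halfspaces}
Q=\{p\in E:\ell_D(p)\ge0\text{ for all }D\in\divB(X)\}.
\end{equation}
This has the form \eqref{eq:cut}, and \eqref{eq:luna} for $\tX\setminus\{0\}$ is \eqref{eq:affine}. By Proposition~\ref{prop:colors}, $(\Xi,Q,\Sigma)$ is an $\RR$-momentum triple, whose datum is that of $X$.

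Let $v$ be an orbit vertex. For all large $n$ the bundle $\lb^n$ is globally generated, so $(nv,n)\in\tXi$ by Lemma~\ref{lem:base}. Taking two consecutive values of $n$ gives $(v,1)\in\tXi$, whence
\begin{equation}\label{eq:lattice}
\tXi=\Xi\oplus\ZZ(v,1).
\end{equation}
This holds for every orbit vertex and the $\ell_D$ are integral on $\tXi$, so (M5) follows.

$(1)\Rightarrow(2)$. Take the datum, the functions $\ell_D$ and the set $\mathcal N=\{\ell_F:\rho_F\in\V\}$ from Proposition~\ref{prop:colors}, and add the constant function $1$ to $\mathcal N$. Define $\tXi$ by \eqref{eq:lattice}, with $v$ as in (M5). Then the $\ell_D$ are integral linear forms on $\tXi$. With $D\mapsto\ell_D$ in place of $\rho$, the quadruple $(\tXi,S^p,\Sigma,\A)$ is a homogeneous spherical datum for $\tG$: the spherical roots remain primitive, and the conditions on the values of coroots on $\tXi$ are instances of \eqref{eq:affine}.

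Let $O$ be the homogeneous $\tG$-space given by Theorem~\ref{thm:luna}. By \eqref{eq:luna} and \eqref{eq:affine}, the linear forms of its colors are the $\ell_D$. The elements of $\mathcal N$ are invariant valuations of $\CC(O)$, so
\begin{equation}\label{eq:ring}
R=\{f\in\CC[O]:\nu(f)\ge0\text{ for all }\nu\in\mathcal N\}
\end{equation}
is a $\tG$-stable subalgebra which is integrally closed in $\CC(O)$. For $\gamma\in\tXi$, the eigenvector $f_\gamma$ lies in $R$ if and only if all $\ell_D$ and all $\nu\in\mathcal N$ are nonnegative at $\gamma$. By \eqref{eq:cut}, this means that $\gamma$ lies in the cone over $Q\times\{1\}$. By Gordan's lemma these weights form a finitely generated monoid. The simple submodules belonging to its generators generate a $\tG$-stable subalgebra which contains all highest weight vectors of $R$. So $R$ is finitely generated.

Choose $\gamma\in\tXi$ in the interior of the cone. Then $f_\gamma$ vanishes on every color of $O$, and $\nu(f_\gamma)>0$ for $\nu\in\mathcal N$. If $h$ is a regular function on the open $\tB$-orbit of $O$, it follows that $f_\gamma^kh\in R$ for large $k$. This orbit is affine, so $R$ has field of fractions $\CC(O)$.

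Thus $\Spec R$ is a spherical cone with lattice $\tXi$, polytope $Q$ and spherical roots $\Sigma$. By (M5) every orbit vertex is a highest weight of $R_1$, so $R_1$ has no base point by Lemma~\ref{lem:base}. By Section~\ref{subsec:cones}, $(\Proj R,\mathcal O(1))$ is the required polarized variety.
\end{proof}

\begin{corollary}[{\cite[Theorem~5.5]{CPV}}]
Up to equivariant isomorphism, polarized spherical $G$-varieties correspond bijectively to momentum triples, via $(X,\lb)\mapsto(\Xi(X),Q(X,\lb),\Sigma(X))$.
\end{corollary}
\begin{proof}
Only injectivity remains, and we argue as in \cite[\S3.6]{losev:unique}. By \eqref{eq:lattice} and Proposition~\ref{prop:colors}, the triple determines the datum of $\tX$, and hence its open orbit $O$. It also determines the highest weights of $R$, and hence $R$ as a submodule of the multiplicity free algebra $\CC[O]$.
\end{proof}

\begin{remark}\label{rem:unavoidable}
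Every proof of Theorem~\ref{thm:main} must use or reprove the existence part of Theorem~\ref{thm:luna}, because every homogeneous spherical datum is the datum of a triple. To see this, choose $w\in\Lambda_\QQ$ with $\alpha^\vee(w)=0$ for $\alpha\in S^p$ and $\alpha^\vee(w)=2$ for the other simple roots. Define the $\ell_D$ on $w+\Xi_\RR$ by \eqref{eq:affine} and by $\ell_D(w)=1$ for $D\in\A$. Let $\mathcal N$ consist of functions with value $1$ at $w$ whose linear parts generate $\V$. The set \eqref{eq:cut} is bounded, since $0$ is the only dominant element of $-\RR_{\ge0}\Sigma$. Now apply Proposition~\ref{prop:colors}.
\end{remark}

\subsection{The characterization by convex hulls}
Lemma~\ref{lem:base} also gives the other characterization in \cite{CPV}. We write $\PP(V)$ for the space of lines in $V$.

\begin{corollary}\label{cor:hull}
Let $\Spec R$ be a spherical cone with invariants $\tXi,Q,\Sigma$, and let $V$ be a finite dimensional $G$-module. The following are equivalent.
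\begin{enumerate}
\item $\Spec R$ is the affine cone of $(X,f^*\mathcal O(1))$ for a spherical variety $X$ and a finite $G$-morphism $f\colon X\to\PP(V)$.
\item There are vertices $\lambda_1,\dots,\lambda_s$ of $Q$ which are highest weights of $V^*$, such that $(\lambda_i,1)\in\tXi$ for all $i$ and $Q\subseteq\Conv(\lambda_1,\dots,\lambda_s)-\RR_{\ge0}\Sigma$.
\end{enumerate}
\end{corollary}
\begin{proof}
Assertion (1) means that the image of some $G$-homomorphism $V^*\to R_1$ has no base point. By Lemma~\ref{lem:base}, it means that every orbit vertex is a highest weight of both $V^*$ and $R_1$. By convex duality, the inclusion in (2) means that every $\eta\in\V$ attains its minimum on $Q$ at some $\lambda_i$, that is, that the $\lambda_i$ include all orbit vertices.
\end{proof}

This is \cite[Theorem~4.14]{CPV}. There the existence of the spherical cone is part of the definition of a momentum quadruple, where it is expressed through the equivalent conditions of \cite[Theorem~6.9]{ACF}.

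\section{K\"ahler structures on multiplicity free manifolds}\label{sec:kaehler}

\subsection{Recollections and statement}
Let $X$ be a projective spherical variety. The \textbf{colored cone} $(\C_Y,\D_Y)$ of a closed orbit $Y$ consists of the cone generated by the $\rho(D)$ with $Y\subseteq D\in\divB(X)$, and of the set of colors containing $Y$. We use three facts.
\begin{itemize}
\item[(F1)] Given a polarization of $X$, there is a bijection $Y\mapsto v_Y$ from the closed orbits to the orbit vertices, such that $D\in\divB(X)$ contains $Y$ if and only if $\ell_D(v_Y)=0$ (\cite[\S3]{brion:picard}, \cite[\S5.3]{brion:notes}).
\item[(F2)] Suppose that the data of two projective spherical varieties are identified in such a way that their closed orbits have the same colored cones. Then some equivariant isomorphism induces the given identification of the colors. For the open orbits this is the strong form of Losev's uniqueness theorem \cite[Corollary~6.10]{borovoi}, and the isomorphism extends by \cite[Theorem~3.3]{knop:LV}.
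\item[(F3)] $X$ is smooth if and only if each $(\C_Y,\D_Y)$ satisfies R.~Camus' criterion (\cite{camus}, \cite[Theorem~3.16]{PVS}). This criterion is an explicit condition on the colored cone and the homogeneous spherical datum. We need no other property of it.
\end{itemize}

For an orbit vertex $v$ of an $\RR$-momentum triple, put $\D(v)=\{D\in\Delta:\ell_D(v)=0\}$. As in \cite[Definition~7.15]{CPV}, the triple is called \textbf{smooth} if all the pairs $(\C(v),\D(v))$ satisfy Camus' criterion with respect to its datum.

Let $K$ be a maximal compact subgroup of $G$. A \textbf{multiplicity free $K$-manifold} is a compact connected Hamiltonian $K$-manifold $M$ whose momentum map identifies $M/K$ with the Kirwan polytope $\Pc(M)$. Its principal isotropy group is encoded in a lattice $\Xi(M)\subseteq\Lambda$, see \cite{knop:ham}. The following facts are also the starting point in \cite{CPV}.
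\begin{itemize}
\item[(K1)] $M$ is determined up to isomorphism by $\Xi(M)$ and $\Pc(M)$ \cite[Theorem~10.2]{knop:ham}.
\item[(K2)] The multiplicity free manifolds with an invariant compatible complex structure are the smooth projective spherical $G$-varieties $X$ with an equivariant K\"ahler form, that is, an invariant K\"ahler form and a momentum map \cite{HW,brion:image}. One has $\Xi(M)=\Xi(X)$ \cite[Proposition~8.6]{losev:knop}.
\item[(K3)] For such $X$ we have $H^2_K(X,\RR)=\Pic_G(X)_\RR$, and the Kirwan polytope is a continuous function of the class of the equivariant K\"ahler form \cite[Lemmas~8.4 and~8.5]{losev:knop}. These classes form an open convex cone, so by Kodaira's theorem they are the positive real combinations of ample $G$-linearized bundles. The Kirwan polytope of such a bundle $\lb$ is $Q(X,\lb)$ \cite[Proposition~2.2]{brion:image}.
\end{itemize}

\begin{theorem}[{\cite[Theorem~7.16]{CPV}}]\label{thm:kaehler}
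Let $M$ be a multiplicity free $K$-manifold and $\Sigma\subseteq\Sigma(G)$. Then $M$ has an invariant compatible complex structure with set of spherical roots $\Sigma$ if and only if $(\Xi(M),\Pc(M),\Sigma)$ is a smooth $\RR$-momentum triple.
\end{theorem}

The proof follows Proposition~\ref{prop:converse}.

\subsection{Real polarizations}
A \textbf{real polarization} of a projective spherical variety $X$ is a formal sum $\sum_{i=1}^kt_i\lb_i$ of ample $G$-linearized bundles, with $k\geq1$ and real $t_i>0$. Let $Q_i=Q(X,\lb_i)$, with affine span $E_i$ and functions $\ell_{D,i}$ as in \eqref{eq:halfspaces}. On $E=\sum t_iE_i$, which is a translate of $\Xi(X)_\RR$, we set
\begin{equation}\label{eq:sum}
\ell_D\Big(\sum t_ip_i\Big)=\sum t_i\,\ell_{D,i}(p_i)\qquad(p_i\in E_i,\ D\in\divB(X)).
\end{equation}
This is well defined, because all the $\ell_{D,i}$ have linear part $\rho(D)$. The \textbf{polytope} of the real polarization is the subset $\Pc$ of $E$ where all these functions are nonnegative.

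\begin{proposition}\label{prop:real}
In this situation the following hold.
\begin{enumerate}[(a)]
\item $(\Xi(X),\Pc,\Sigma(X))$ is an $\RR$-momentum triple. Its datum is that of $X$, and the functions of its colors are given by \eqref{eq:sum}.
\item Its orbit vertices are the points $v_Y=\sum t_iv_{Y,i}$, where $Y$ is a closed orbit and $v_{Y,i}\in Q_i$ is given by (F1). Moreover $(\C(v_Y),\D(v_Y))=(\C_Y,\D_Y)$. In particular, the triple is smooth if and only if $X$ is.
\item If $X$ is smooth, then $\Pc$ is the Kirwan polytope of the class $\sum t_i\lb_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $\Pc$ is bounded because $Q_1$ is. If each $p_i$ is in the relative interior of $Q_i$, then all $\ell_D$ are positive at $\sum t_ip_i$. So they are nonzero and $\Pc$ spans $E$. Identity \eqref{eq:affine} passes to the sum \eqref{eq:sum}, and shows that $\Pc$ lies in the dominant chamber. Now apply Proposition~\ref{prop:colors}.

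(b) By (F1) and \eqref{eq:sum}, $\ell_D(v_Y)$ is zero if $Y\subseteq D$ and positive otherwise. So $v_Y\in\Pc$, with normal cone $\C_Y$ and $\D(v_Y)=\D_Y$. For the same reason, the $\C_Y$ are the normal cones of $Q_1$ at its orbit vertices. Hence each $v_Y$ is an orbit vertex. There is no other, since these cones cover $\V$ by Lemma~\ref{lem:min}. The last assertion follows from (F3).

(c) Weights and orders of vanishing add when $B$-eigensections are multiplied. So for integers $t_i$ we have $\Pc=Q(X,\bigotimes\lb_i^{t_i})$, and (K3) applies. The case of rational $t_i$ follows by scaling. The general case follows because both polytopes depend continuously on the $t_i$.
\end{proof}

\begin{proposition}\label{prop:converse}
Every $\RR$-momentum triple $(\Xi,\Pc,\Sigma)$ comes from a real polarization of a projective spherical variety.
\end{proposition}

\begin{proof}
Let $x=(v)_v\in\Lambda_\RR^m$ be the list of vertices of $\Pc$, and let $U$ be the smallest rational linear subspace of $\Lambda_\RR^m$ containing $x$. Every rational linear relation satisfied by $x$ holds for all $x'=(v')_v\in U$. In particular, the points $v'$ lie in one translate $E'$ of $\Xi_\RR$. For each facet $F$ choose a vertex $u\in F$, and put $\ell'_F(p)=\pair{\rho_F}{p-u'}$ on $E'$. Define $\ell'_D$ from the $\ell'_F$ and the coroots by the formula which defines $\ell_D$.

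The numbers $\ell'_F(v')$, $\ell'_D(v')$ and $\alpha^\vee(v')$ are rational linear forms in $x'$. So the identities in (M1) and (M3) persist, and for $x'$ close to $x$ each of these numbers is zero or positive according as it is for $x$. Then $v'$ is a vertex of $Q'=\{p\in E':\ell'_F(p)\ge0\text{ for all }F\}$, with normal cone $\C(v)$. These cones cover $N$, so $Q'$ has no other vertices and has the same normal fan as $\Pc$. It lies in the dominant chamber, and corresponding faces of $Q'$ and $\Pc$ lie on the same walls. Therefore $(\Xi,Q',\Sigma)$ is an $\RR$-momentum triple, with the same datum and the same pairs $(\C(v),\D(v))$ as $(\Xi,\Pc,\Sigma)$.

The point $x$ is a convex combination of such points $x'$ which are rational. After multiplying these by positive integers, we obtain $x=\sum t_ix_i$ with $t_i>0$, where each $x_i=(v_i)_v$ lists the vertices of a momentum triple $(\Xi,Q_i,\Sigma)$. Theorem~\ref{thm:main} realizes this triple by a polarized variety $(X_i,\lb_i)$. By Proposition~\ref{prop:real} with $k=1$ and by (F2), we may identify all the $X_i$ with one variety $X$, respecting the colors.

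Let $\widehat\Pc$ be the polytope of $\sum t_i\lb_i$. For every vertex $v$ of $\Pc$ and every color $D$ we have $v=\sum t_iv_i$ and, by linearity, $\ell_D(v)=\sum t_i\ell_{D,i}(v_i)$. So, by Proposition~\ref{prop:real}, $\Pc$ and $\widehat\Pc$ have the same affine span, the same functions $\ell_D$ for the colors, and the same orbit vertices. These determine the polytope. Indeed, the remaining inequalities in \eqref{eq:cut} have linear parts in $\V$, and by Lemma~\ref{lem:min} such an inequality holds on a polytope if and only if it holds at the orbit vertices. Hence $\widehat\Pc=\Pc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kaehler}]
Suppose that $M$ has such a complex structure. By (K2) and (K3), it is a smooth projective spherical variety and its equivariant K\"ahler class is given by a real polarization. By Proposition~\ref{prop:real}, $(\Xi(M),\Pc(M),\Sigma)$ is a smooth $\RR$-momentum triple.

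Conversely, suppose that this is a smooth $\RR$-momentum triple. By Proposition~\ref{prop:converse} it comes from a real polarization of a variety $X$. By Proposition~\ref{prop:real}, $X$ is smooth and carries an equivariant K\"ahler form with Kirwan polytope $\Pc(M)$. By (K2) and (K1), $X$ and $M$ are isomorphic as Hamiltonian $K$-manifolds, and we transport the complex structure of $X$ to $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} V.~Alexeev and M.~Brion, \emph{Stable spherical varieties and their moduli}, Int. Math. Res. Pap. (2006), Art. ID 46293.

\bibitem{avdeev} R.~Avdeev, \emph{Strongly solvable spherical subgroups and their combinatorial invariants}, Selecta Math. (N.S.) \textbf{21} (2015), 931--993.

\bibitem{ACF} R.~Avdeev and S.~Cupit-Foutou, \emph{On the irreducible components of moduli schemes for affine spherical varieties}, Transform. Groups \textbf{23} (2018), 299--327.

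\bibitem{borovoi} M.~Borovoi, \emph{Equivariant models of spherical varieties}, with an appendix by G.~Gagliardi, Transform. Groups \textbf{25} (2020), 391--439; numbering as in arXiv:1710.02471.

\bibitem{BL} P.~Bravi and D.~Luna, \emph{An introduction to wonderful varieties with many examples of type $\mathsf F_4$}, J. Algebra \textbf{329} (2011), 4--51.

\bibitem{BP} P.~Bravi and G.~Pezzini, \emph{Primitive wonderful varieties}, Math. Z. \textbf{282} (2016), 1067--1096.

\bibitem{BVS} P.~Bravi and B.~Van Steirteghem, \emph{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016), 4544--4587.

\bibitem{brion:image} M.~Brion, \emph{Sur l'image de l'application moment}, in: Lecture Notes in Math. \textbf{1296}, Springer, 1987, 177--192.

\bibitem{brion:picard} M.~Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

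\bibitem{brion:notes} M.~Brion, \emph{Vari\'et\'es sph\'eriques}, lecture notes, Grenoble, 1997.

\bibitem{camus} R.~Camus, \emph{Vari\'et\'es sph\'eriques affines lisses}, Ph.D. thesis, Grenoble, 2001.

\bibitem{cupit} S.~Cupit-Foutou, \emph{Wonderful varieties: a geometrical realization}, arXiv:0907.2852.

\bibitem{CPV} S.~Cupit-Foutou, G.~Pezzini and B.~Van Steirteghem, \emph{Momentum polytopes of projective spherical varieties and related K\"ahler geometry}, Selecta Math. (N.S.) \textbf{26} (2020), no.~2; arXiv:1809.08171.

\bibitem{delzant} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{foschi} A.~Foschi, \emph{Vari\'et\'es magnifiques et polytopes moment}, Ph.D. thesis, Grenoble, 1998.

\bibitem{HW} A.~Huckleberry and T.~Wurzbacher, \emph{Multiplicity-free complex manifolds}, Math. Ann. \textbf{286} (1990), 261--280.

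\bibitem{knop:LV} F.~Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem{knop:ham} F.~Knop, \emph{Automorphisms of multiplicity free Hamiltonian manifolds}, J. Amer. Math. Soc. \textbf{24} (2011), 567--601.

\bibitem{losev:knop} I.~Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier \textbf{59} (2009), 1105--1134.

\bibitem{losev:unique} I.~Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. \textbf{147} (2009), 315--343.

\bibitem{luna} D.~Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{94} (2001), 161--226.

\bibitem{LV} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem{PVS} G.~Pezzini and B.~Van Steirteghem, \emph{Combinatorial characterization of the weight monoids of smooth affine spherical varieties}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2875--2919.

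\bibitem{timashev} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\bibitem{woodward:not} C.~Woodward, \emph{Multiplicity-free Hamiltonian actions need not be K\"ahler}, Invent. Math. \textbf{131} (1998), 311--319.

\bibitem{woodward} C.~Woodward, \emph{Spherical varieties and existence of invariant K\"ahler structures}, Duke Math. J. \textbf{93} (1998), 345--377.

\end{thebibliography}

\end{document}
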